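\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Large time behavior with $p$-Laplacian diffusion]
{Large time convergence for Hamilton-Jacobi Equations with $p$-Laplacian diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
We consider the equation $u_t-\Delta_pu+|Du|^m=f(x)$, with $m>p>2$ and $f$ Lipschitz continuous, in a bounded domain of $\R^N$, under generalized Dirichlet conditions. We prove that $u(\cdot,t)+\max(c,0)\,t$ converges uniformly as $t\to+\infty$, where $c$ is the ergodic constant of the state constraint problem. No sign condition is imposed on $f$. The same method shows that, for every $p>1$ and every locally Lipschitz Hamiltonian $H$, convex or not, all globally Lipschitz space-periodic solutions of $u_t-\Delta_pu+H(x,Du)=0$ converge after a linear correction in time, although the strong comparison of solutions may fail.
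\end{small}

\section{Introduction}

This article is about the limit, as $t\to+\infty$, of the solution of the degenerate parabolic equation
\begin{equation}\label{eq}
u_t-\Delta_pu+|Du|^m=f(x)\quad\hbox{in }\Omega\times(0,+\infty).
\end{equation}
Here $\Delta_pu=\mathrm{div}(|Du|^{p-2}Du)$, and our standing assumptions are:
\begin{equation}\label{hyp}
\Omega\subset\R^N\hbox{ is a bounded $C^2$ domain},\qquad m>p>2,\qquad f\in W^{1,\infty}(\Omega).
\end{equation}
The initial and lateral conditions are
\begin{equation}\label{data}
u(\cdot,0)=u_0\ \hbox{ on }\Ob,\qquad u=g\ \hbox{ on }\partial\Omega\times(0,+\infty),
\end{equation}
where $u_0\in C(\Ob)$ and $g\in C(\partial\Omega)$ agree on $\partial\Omega$. Because $m>p$, the solution may detach from $g$, and the lateral condition is taken in the generalized viscosity sense (Definition \ref{defE}).

Two stationary problems compete to describe the limit. One is the generalized Dirichlet problem
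\begin{equation}\label{stat}
-\Delta_pv+|Dv|^m=f\ \hbox{ in }\Omega,\qquad v=g\ \hbox{ on }\partial\Omega.
\end{equation}
The other is the ergodic problem with state constraints, which goes back to Lasry \& Lions \cite{LL} and whose unknown is a pair $(c,v)$:
\begin{equation}\label{erg}
\left\{\begin{array}{ll}
-\Delta_pv+|Dv|^m=f+c&\hbox{in }\Omega,\\
-\Delta_pv+|Dv|^m\geq f+c&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}

For $p=2$ the picture is complete. Barles \& Da Lio \cite{BDL} constructed the global solution, and Tabet Tchamba \cite{TT} proved that $u$ converges to a solution of (\ref{stat}) if $c\leq0$, while $u+ct$ converges to a solution of (\ref{erg}) if $c>0$ (see Barles, Porretta \& Tabet Tchamba \cite{BPT} for $m\leq2$). The idea of \cite{TT} is to use the gradient term twice. It makes the orbit compact, through the H\"older estimate of Capuzzo Dolcetta, Leoni \& Porretta \cite{CLP}. It also brings the maximum of the difference of two solutions inside $\Omega$, where the Strong Maximum Principle applies.

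For $p>2$, Attouchi \& Barles \cite{AB} proved that (\ref{eq})-(\ref{data}) is well posed, solved (\ref{erg}) and found the limit of $u/t$. As far as we know, the convergence of $u$ itself, or of $u+ct$, has remained open. The convergence results we are aware of for the $p$-Laplacian with a gradient term have no source term. They rely on dimension one (Attouchi \cite{At}), on radial symmetry (Barles, Lauren\c{c}ot \& Stinner \cite{BLS}), or on zero boundary data and decay to zero (Lauren\c{c}ot \& Stinner \cite{LS}). Already for $f=0$, the behavior in higher dimensions is listed as an open problem in \cite[Remark 1.1]{At}. Without the gradient term one can use an energy, as Gao, Yan \& Zhou \cite{GYZ} recently did, but none is known for (\ref{eq}) when $N\geq2$. Finally, the theorems of Cagnetti, Gomes, Mitake \& Tran \cite{CGMT} and Ley \& Nguyen \cite{LN} on degenerate periodic equations require diffusion matrices that do not depend on $Du$, together with a convexity-type condition on the Hamiltonian.

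The obstacle is the last step of \cite{TT}. The equation for the difference of two solutions loses its ellipticity on their common critical set, which is unknown and moves with time. Strong comparison across critical points has been obtained for elliptic equations whose source has a strict sign (see Damascelli \& Sciunzi \cite{DS}), but here the source is $f-u_t$.

We prove that, under (\ref{hyp}) and uniformly on $\Ob$ as $t\to+\infty$,
\begin{itemize}
\item[(i)] if $c\leq0$, then $u(\cdot,t)$ converges to a solution of (\ref{stat});
\item[(ii)] if $c>0$, then $u(\cdot,t)+ct$ converges to a solution of (\ref{erg}).
\end{itemize}
This is Theorem \ref{main}. The interior part of the proof does not use the form of the Hamiltonian. It applies to
\begin{equation}\label{gen}
u_t-\Delta_pu+H(x,Du)=0
\end{equation}
for all $1<p<\infty$ and all locally Lipschitz $H$, and it gives (Theorem \ref{main2}):
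\begin{itemize}
\item[(iii)] every globally Lipschitz solution of (\ref{gen}) on the torus converges after adding a suitable $ct$, and every such solution in a bounded open set with fixed boundary values converges.
\end{itemize}
For uniformly parabolic equations on the torus, (iii) is due to Barles \& Souganidis \cite{BS2}. Note that $f$ is only continuous in \cite{TT,AB}. Our proof needs it to be Lipschitz. We do not claim that the limit is independent of $u_0$.

Let us explain the argument. We keep the plan of \cite{TT}, but compare a limiting solution $w$, defined for all $t\in\R$, with its own time translates. As in Barles \& Souganidis \cite{BS1} and in \cite{LN}, we examine a positive maximum of $w(x,t)-w(x,s)-\eta(t-s)$ over $t\geq s$. If $Dw\neq0$ at a maximum point, the Strong Maximum Principle gives $w_t=\eta$ nearby. This freezes $Dw$, so the principle can be applied backward in time for ever, and $w$ is unbounded. If $Dw=0$ at all maximum points, we replace $w(x,t)$ by $(1-\eps)w(x,t)$ and double the space variable at the scale $\eps|Dw|^{p-1}$. The error is then linear in $\Delta_pw$, whereas the gain is quadratic in $\Delta_pw$, as in Bernstein's method. Boundary maxima are excluded by the gradient term.

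Section \ref{prel} collects the results we quote and some local properties of solutions. Section \ref{bdry} describes the gradient near the points where the boundary condition is lost. In Section \ref{entire} we show that bounded solutions defined for all times are stationary. The convergence theorems are stated and proved in Section \ref{conv}.

\section{Preliminaries}\label{prel}

We write $c^+=\max(c,0)$, $p'=p/(p-1)$, $d(x)=\mathrm{dist}(x,\partial\Omega)$, and $\nu$ for the inward unit normal to $\partial\Omega$. We set
$$\alpha=\frac{m-p}{m-p+1},\qquad\hbox{so that}\qquad(1-\alpha)(m-p+1)=1,$$
and denote by $[\,\cdot\,]_\alpha$ the H\"older seminorm. Where $Dw\neq0$ we have $\Delta_pw=\tr(a(Dw)D^2w)$, with
$$a(\xi)=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi.$$
This matrix satisfies
\begin{equation}\label{ell}
a(\xi)\geq\min(1,p-1)|\xi|^{p-2}I,\qquad\tr a(\xi)=(N+p-2)|\xi|^{p-2}.
\end{equation}
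Matrices carry the operator norm. For viscosity solutions we refer to \cite{CIL}.

\begin{definition}\label{defE}
Let $J$ be an open interval, $g\in C(\partial\Omega\times J)$ and $u\in C(\Ob\times J)$. We call $u$ a subsolution of $E(f,g)$ if it is a viscosity subsolution of (\ref{eq}) in $\Omega\times J$ and $u\leq g$ on $\partial\Omega\times J$. We call it a supersolution of $E(f,g)$ if the viscosity supersolution inequality, for local minima relative to $\Ob\times J$, holds in $\Omega\times J$ and at the lateral points where $u<g$. A solution is both. The solutions of (\ref{stat}) are the time-independent solutions of $E(f,g)$.
\end{definition}

This is the usual relaxed formulation, because subsolutions never lose the boundary inequality \cite{AB}. It is stable under locally uniform convergence of $u$ and $g$.

\subsection{Known results on the generalized Dirichlet problem}\text{}

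\begin{theorem}[Attouchi \& Barles \cite{AB}]\label{known}
Assume (\ref{hyp}).
\begin{itemize}
\item[(i)] Let $u_0\in C(\Ob)$ and $g\in C(\partial\Omega\times[0,+\infty))$ agree on $\partial\Omega\times\{0\}$. Then $E(f,g)$ has a unique continuous global solution with initial value $u_0$. If $u_1$ is a subsolution and $u_2$ a supersolution, both continuous up to $t=0$, and if $u_1(\cdot,0)\leq u_0\leq u_2(\cdot,0)$, then $u_1\leq u_2$.
\item[(ii)] If $v\in C(\Ob)$ satisfies $-\Delta_pv+|Dv|^m\leq K$ in $\Omega$ in the viscosity sense, then $[v]_\alpha\leq C(K,m,p,\Omega)$ on $\Ob$.
\item[(iii)] There is a unique $c\in\R$ for which (\ref{erg}) has a viscosity solution $u_\infty\in C(\Ob)$.
\end{itemize}
\end{theorem}

The compatibility condition can be removed from the comparison statement.

\begin{corollary}\label{contr}
Let $u_1$ be a subsolution of $E(f,g_1)$ and $u_2$ a supersolution of $E(f,g_2)$ for $t>t_0$, both continuous up to $t_0$. If $k\in\R$, $u_1(\cdot,t_0)\leq u_2(\cdot,t_0)+k$ and $g_1\leq g_2+k$, then $u_1\leq u_2+k$.
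\end{corollary}

\begin{proof}[\bf Proof of Corollary \ref{contr}]
Take the initial and lateral traces of $u_1-k$ as data. They are compatible. The lateral trace lies below $g_2$, so $u_2$ is a supersolution for these data, and Theorem \ref{known} (i) applies.
\end{proof}

\begin{remark}\label{slice}\rm
Suppose that a solution $w$ of $E(f,g)$ is $K$-Lipschitz in $t$. Then every slice $v=w(\cdot,t_0)$ satisfies, in the viscosity sense in $\Omega$,
$$-K-\|f\|_\infty\leq-\Delta_pv+|Dv|^m\leq K+\|f\|_\infty.$$
The first inequality also holds at the boundary points where $v<g$. To see this, add $\pm n(t-t_0)^2$ to a test function touching $v$ strictly. Its time derivative at the new contact point is at most $K$ in modulus, and we let $n\to+\infty$. In particular $[w(\cdot,t)]_\alpha$ is bounded independently of $t$. The same slicing argument applies to viscosity solutions of (\ref{gen}).
\end{remark}

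\subsection{Regular solutions of the general equation}\text{}

Whenever we deal with (\ref{gen}), we only assume
\begin{equation}\label{hypH}
\left\{\begin{array}{l}
1<p<\infty,\quad\cO\hbox{ is }\T^N=(\R/2\pi\mathbb Z)^N\hbox{ or a bounded open subset of }\R^N,\\
H\hbox{ is Lipschitz continuous on bounded subsets of }\overline\cO\times\R^N.
\end{array}\right.
\end{equation}
Functions on $\T^N$ are viewed as periodic functions on $\R^N$, and $\partial\T^N=\emptyset$. A \emph{Lipschitz solution} of (\ref{gen}) is a Lipschitz function of $(x,t)$ which solves it in the sense of distributions or, if $p\geq2$, in the viscosity sense. Both readings are allowed. We fix $q=2+p'$.

\begin{definition}\label{defreg}
A function $w$ is a regular solution of (\ref{gen}) if $w$ and $Dw$ are locally H\"older continuous and the viscosity sub- and supersolution inequalities hold at each point $(x_0,t_0)$ for the $C^{2,1}$ test functions $\varphi$ of the following two types:
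\begin{itemize}
\item[(a)] $D\varphi(x_0,t_0)\neq0$;
\item[(b)] $\varphi=\psi(t)+k|x-x_0|^q$ with $k\in\R$, in which case $\Delta_p\varphi(x_0,t_0)=0$.
\end{itemize}
\end{definition}

We use the estimate of DiBenedetto \cite{DiB} and Tolksdorf \cite{To}: there are $\beta\in(0,1)$ and $C$, depending on $N,p,r,K$, such that
\begin{equation}\label{C1}
|Dv|\leq K\hbox{ and }|\Delta_pv|\leq K\hbox{ in }B_{2r}\quad\Longrightarrow\quad\|Dv\|_{C^{0,\beta}(B_r)}\leq C.
\end{equation}
Here $\Delta_pv$ is a distribution. For $p\geq2$ the bounds on $\Delta_pv$ may also be taken in the viscosity sense, since they then hold in the sense of distributions by Julin \& Juutinen \cite{JJ}.

\begin{lemma}\label{reg}
A $K$-Lipschitz solution $w$ of (\ref{gen}) in $B_{2r}\times J$ is regular. The H\"older exponent and norm of $Dw$ in $B_r\times J$ are controlled by $N,p,r,K$ and $\sup_{|\xi|\leq K}|H|$.
\end{lemma}

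\begin{proof}[\bf Proof of Lemma \ref{reg}]
For almost every $t$, $\Delta_pw(\cdot,t)$ is bounded by $K+\sup_{|\xi|\leq K}|H|$ (use Remark \ref{slice} for viscosity solutions). Hence (\ref{C1}) bounds $Dw(\cdot,t)$ in $C^{0,\beta}$ for these $t$, and for all $t$ by continuity. Interpolation with $|w(\cdot,t)-w(\cdot,s)|\leq K|t-s|$ gives $|Dw(\cdot,t)-Dw(\cdot,s)|\leq C|t-s|^{\beta/(1+\beta)}$.

It remains to check the viscosity inequalities for a distributional solution. Let $w-\varphi$ have a local maximum at $(x_0,t_0)$, with $\varphi$ of type (a) or (b). Adding $|x-x_0|^q+(t-t_0)^2$ to $\varphi$ makes it strict. For both types, $|D\varphi|^{p-2}D\varphi$ is $C^1$ in $x$ near this point. If the subsolution inequality fails, then $\varphi_t-\Delta_p\varphi+H(x,Dw)>0$ in a neighborhood. For $l$ slightly below the maximum, $\zeta=(w-\varphi-l)^+$ is compactly supported in that neighborhood, and
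$$\iint(w-\varphi)_t\,\zeta+\iint\big(|Dw|^{p-2}Dw-|D\varphi|^{p-2}D\varphi\big)\cdot D\zeta<0.$$
The first integral vanishes and the second is nonnegative, which is absurd. Minima are handled in the same way.
\end{proof}

In particular, locally uniform limits of uniformly Lipschitz solutions are Lipschitz solutions, since the gradients converge locally uniformly.

\subsection{Maximum principles for regular solutions}\text{}

\begin{lemma}\label{smp}
Let $w$ be a regular solution of (\ref{gen}) with $Dw(x_0,t_0)\neq0$.
\begin{itemize}
\item[(i)] Near $(x_0,t_0)$, $w$ is a classical $C^{2,1}$ solution. Moreover $\|D^2w(x_0,t_0)\|$ is controlled by a lower bound on $|Dw(x_0,t_0)|$, the H\"older norms of $w$ and $Dw$ in a fixed cylinder around $(x_0,t_0)$, and the local Lipschitz norm of $H$.
\item[(ii)] If $\tilde w$ is another regular solution and $\tilde w-w$ has a local maximum at $(x_0,t_0)$, then $\tilde w-w$ is constant in $B_r(x_0)\times[t_0-r,t_0]$ for some $r>0$.
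\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{smp}]
Take a cylinder in which $|Dw|\geq|Dw(x_0,t_0)|/2$. There $w$ is a viscosity solution of the linear equation
$$z_t-\tr\big(a(Dw(x,t))D^2z\big)=-H(x,Dw(x,t)),$$
which is uniformly parabolic with H\"older continuous data. This equation has a classical solution $z$ equal to $w$ on the parabolic boundary \cite[Chapter 3]{Fr}. Using $z\pm\delta/(T-t)$ as test functions, where $T$ is the final time of the cylinder, we get $w=z$. The bound in (i) is the interior Schauder estimate.

In (ii), the two gradients agree at $(x_0,t_0)$, so both solutions are classical nearby. Their difference $z$ satisfies $|z_t-\tr(a(D\tilde w)D^2z)|\leq C|Dz|$ there. The classical Strong Maximum Principle \cite[Chapter 2]{Fr} gives the result.
\end{proof}

\begin{lemma}\label{comp}
Let $w_1,w_2$ be Lipschitz solutions of (\ref{gen}) in $\cO\times(t_0,+\infty)$. If $w_1\leq w_2$ at $t=t_0$ and on $\partial\cO\times[t_0,+\infty)$, then $w_1\leq w_2$ everywhere.
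\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{comp}]
Otherwise $w_1-w_2-\delta/(T-t)$ has a positive maximum on $\overline\cO\times[t_0,T)$ for some $T$ and some $\delta>0$. For large $k$, the function
$$w_1(x,t)-w_2(y,s)-k|x-y|^q-k(t-s)^2-\frac{\delta}{T-t}$$
then has an interior maximum point, and $x-y\to0$ as $k\to+\infty$. Put $\xi=Dw_1(x,t)=Dw_2(y,s)$, which stays bounded. If $x\neq y$, then $\xi\neq0$, both solutions are classical near these points, and $D^2w_1(x,t)\leq D^2w_2(y,s)$. If $x=y$, we use test functions of type (b). In both cases $\delta(T-t_0)^{-2}\leq H(y,\xi)-H(x,\xi)$, which fails for large $k$.
\end{proof}

\subsection{Can two different solutions touch?}\label{example}\text{}

They can, so the condition $Dw\neq0$ in Lemma \ref{smp} (ii) cannot be dropped. Let $N=1$, $p>2$, $k=2/(p-2)$ and
$$H(x,\xi)=(k+2)\,\xi\sin x\cos x,\qquad v(x)=\int_0^x|\sin y|^{k-1}\sin y\,dy.$$
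The function $v$ is periodic and nonnegative, and $v(0)=0$. Since $|v'|^{p-2}=\sin^2x$, we have $\Delta_pv=H(x,v')$. Thus $v$ and $0$ are stationary solutions of (\ref{gen}) on $\T^1$ which touch and do not differ by a constant. Convergence for (\ref{gen}) therefore cannot be deduced from the uniqueness of the limit profile.

\section{The gradient near the state constraint boundary}\label{bdry}

In this section we assume (\ref{hyp}) and set $\kappa=((p-1)(1-\alpha))^{1-\alpha}$.

\begin{theorem}\label{grad}
Let $g\in C(\partial\Omega)$ and let $w$ be a solution of $E(f,g)$ in $\Ob\times\R$ which is uniformly Lipschitz in $t$. Then $w$ is a regular solution in $\Omega\times\R$. If $x_0\in\partial\Omega$ and $w(x_0,t_0)<g(x_0)$, then
\begin{equation}\label{blow}
d(x)^{1-\alpha}Dw(x,t)\to-\kappa\,\nu(x_0)\quad\hbox{as }(x,t)\to(x_0,t_0),\ x\in\Omega,
\end{equation}
and $\|D^2w(x,t)\|\leq Cd(x)^{\alpha-2}$ for $(x,t)\in\Omega\times\R$ near $(x_0,t_0)$.
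\end{theorem}

For $p=2$ and stationary solutions, (\ref{blow}) was obtained by blow-up in \cite{LL} under geometric restrictions, and in general by Nikitin \cite{Ni}, who uses stochastic control. We also argue by blow-up. We classify the limits by translation and compactness, in the spirit of Filippucci, Pucci \& Souplet \cite{FPS}.

The first of two lemmas combines the H\"older bound with the method of Ishii \& Lions \cite{IL}. Except in Corollary \ref{cor}, it is used with $H_0(\xi)=|\xi|^m$.

\begin{lemma}[Interior gradient bound]\label{lip}
Let $H_0$ be locally Lipschitz, with $|H_0(0)|\leq K$ and $|DH_0(\xi)|\leq K(1+|\xi|^{m-1})$. Let $W\in C(\overline{B_1})$ satisfy $[W]_\alpha\leq K$ and, in the viscosity sense,
$$-K\leq-\Delta_pW+H_0(DW)\leq K\quad\hbox{in }B_1.$$
Then $|DW|\leq C$ in $B_{1/2}$ and $\|DW\|_{C^{0,\beta}(B_{1/4})}\leq C$, where $C$ and $\beta$ depend only on $N,p,m,K$.
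\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lip}]
By (\ref{C1}), only the first bound needs a proof. Let $\gamma=\alpha/2$ and $\omega(r)=r-r^{1+\gamma}/(4+4\gamma)$. On $(0,2]$ we have $1/2\leq\omega'\leq1$ and $\omega''=-\gamma r^{\gamma-1}/4$. It is enough to show that, for $L$ large and every $x_0\in B_{1/2}$,
$$W(x)-W(y)-L\omega(|x-y|)-|x-x_0|^2\leq0\quad\hbox{on }\overline{B_1}\times\overline{B_1}.$$
Suppose that this function has a positive maximum at $(x,y)$. Let $r=|x-y|>0$ and $e=(x-y)/r$. Then $Lr/2+|x-x_0|^2\leq Kr^\alpha$, so that
\begin{equation}\label{small}
L^{m-p+1}\leq C/r,\qquad|x-x_0|\leq Cr^\gamma.
\end{equation}
For large $L$, $r$ is small and $x,y\in B_1$. Put $\xi=L\omega'(r)e$ and $\xi'=\xi+2(x-x_0)$. We apply \cite[Theorem 3.2]{CIL} with parameter $r/(4L)$. It gives matrices $X,Y$ such that $(\xi',X+2I)\in\overline J^{2,+}W(x)$, $(\xi,Y)\in\overline J^{2,-}W(y)$ and
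$$\|X\|\leq CL/r,\qquad X\leq Y,\qquad(Y-X)e\cdot e\geq-2L\omega''(r).$$
Subtracting the two viscosity inequalities, we find
\begin{align*}
\tr\big(a(\xi)(Y-X)\big)&\leq2K+2\tr a(\xi')+\tr\big((a(\xi')-a(\xi))X\big)+H_0(\xi)-H_0(\xi')\\
&\leq C\big(L^{p-2}+L^{p-3}r^\gamma L/r+L^{m-1}r^\gamma\big).
\end{align*}
By (\ref{small}), the right-hand side is at most $CL^{p-2}r^{\gamma-1}$. By (\ref{ell}), the left-hand side is at least $C^{-1}L^{p-1}r^{\gamma-1}$. This is impossible for large $L$.
\end{proof}

\begin{lemma}[Solutions in a half-space]\label{half}
Let $\R^N_+=\{x_N>0\}$ and let $W\in C(\overline{\R^N_+})$ satisfy $[W]_\alpha<\infty$. Assume that $W$ is a viscosity solution of $-\Delta_pW+|DW|^m=0$ in $\R^N_+$ and a supersolution up to the boundary. Then $DW=-\kappa x_N^{\alpha-1}e_N$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{half}]
The equation and the seminorm are invariant under $W\mapsto r^{-\alpha}W(r\,\cdot)$. By Lemmas \ref{lip} and \ref{reg}, $W$ is thus regular and $|DW|\leq Cx_N^{\alpha-1}$.

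\smallskip\noindent
1. \emph{There are no $x_0\in\partial\R^N_+$ and $L>0$ with $W(x)\geq W(x_0)-L|x-x_0|$ near $x_0$.}
Otherwise, let $b=3+12L(N+p)$ and, for small $\rho$,
$$\varphi(x)=-\frac{2L}{\rho}|x-x_0|^2+b\rho\big(\exp(-x_N/\rho)-1\big).$$
We have $W-\varphi\geq(W-\varphi)(x_0)+L\rho$ when $|x-x_0|=\rho$. So $W-\varphi$ has a local minimum, relative to $\overline{\R^N_+}$, at a point with $|x-x_0|<\rho$. There $1\leq|D\varphi|\leq2b$ and $\rho D^2\varphi\geq\frac b3e_N\otimes e_N-4LI$, so $\Delta_p\varphi\geq1/\rho$ by (\ref{ell}). The supersolution inequality gives $1/\rho\leq(2b)^m$, which is false for small $\rho$.

\smallskip\noindent
2. \emph{$W$ is a nonincreasing function of $x_N$ alone.}
Fix a unit vector $e$ with $e\cdot e_N>0$ and a number $\eta>0$. Suppose that
$$\Theta=\sup\{W(x+re)-W(x)-\eta r:\ x_N\geq0,\ r\geq0\}>0.$$
Along a maximizing sequence, $r$ stays in a compact subset of $(0,+\infty)$ by the H\"older bound, and $x_N$ stays bounded by the gradient bound. We translate $W$ horizontally, subtract constants and pass to the limit. This gives a function, still called $W$, which satisfies the same assumptions and for which the supremum equals $\Theta$ and is attained, for some $r>0$. For this $r$, the set
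$$F=\{x\in\overline{\R^N_+}:\ W(x+re)-W(x)=\Theta+\eta r\}$$
is closed and nonempty. Since $W(\cdot+re)$ is Lipschitz, Step 1 shows that $F$ does not meet the boundary. At $x\in F$, maximality in $x$ and in $r$ gives $DW(x)=DW(x+re)$ and $e\cdot DW(x+re)=\eta\neq0$. By Lemma \ref{smp} (ii), $F$ is open. Hence $F=\overline{\R^N_+}$, a contradiction.

Thus $W(x+re)\leq W(x)$ for all such $e$ and all $r\geq0$. By continuity this also holds for horizontal $e$, and the claim follows.

\smallskip\noindent
3. The function $\theta=-W'\geq0$ is continuous on $(0,+\infty)$. Where it is positive, it solves $(p-1)\theta'=-\theta^{m-p+2}$ classically, so it equals $\kappa(x_N+s_0)^{\alpha-1}$ for some constant $s_0$. This expression cannot tend to $0$ at a finite point. So either $\theta\equiv0$, or the formula holds on $(0,+\infty)$ with $s_0\geq0$. By Step 1, $W$ is not Lipschitz, and only the case $s_0=0$ remains.
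\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{grad}]
For $(x,t)\in\Omega\times\R$ and $d=d(x)$, set
$$\tilde w(y,s)=d^{-\alpha}\big(w(x+dy,t+d^{\alpha+m(1-\alpha)}s)-w(x,t)\big)\quad\hbox{in }B_1\times\R.$$
This function solves (\ref{eq}) with right-hand side $d^{m(1-\alpha)}f(x+dy)$, and $|\tilde w_s|\leq Cd^{m(1-\alpha)}$. By Remark \ref{slice} and Lemma \ref{lip}, it is Lipschitz in $B_{1/2}\times\R$, uniformly in $(x,t)$. By Lemma \ref{reg}, it is regular, with a uniform H\"older bound on $D\tilde w$ in $B_{1/4}\times\R$. In particular $w$ is regular.

Let $(x_n,t_n)\to(x_0,t_0)$ with $x_n\in\Omega$, and let $d_n=d(x_n)$. Let $\bar x_n$ be the projection of $x_n$ on $\partial\Omega$, and $R_n$ an orthogonal matrix with $R_ne_N=\nu(\bar x_n)$. The functions
$$W_n(y)=d_n^{-\alpha}\big(w(\bar x_n+d_nR_ny,t_n)-w(\bar x_n,t_n)\big)$$
have bounded seminorms $[W_n]_\alpha$, and their domains converge locally to $\overline{\R^N_+}$. By Remark \ref{slice}, they satisfy $|-\Delta_pW_n+|DW_n|^m|\leq Cd_n^{m(1-\alpha)}$ in the viscosity sense. Since $w<g$ near $(x_0,t_0)$, the supersolution inequality holds up to the boundary in balls whose radii tend to infinity. By Ascoli's theorem and stability, every subsequence has a further subsequence converging to a function as in Lemma \ref{half}. By Lemma \ref{lip}, the gradients converge near $e_N$. Hence $DW_n(e_N)\to-\kappa e_N$, which is (\ref{blow}).

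Finally, (\ref{blow}) gives $|D\tilde w(0,0)|\geq\kappa/2$ for $(x,t)$ near $(x_0,t_0)$. Lemma \ref{smp} (i) then bounds $D^2\tilde w(0,0)=d^{2-\alpha}D^2w(x,t)$.
\end{proof}

\section{Solutions defined for all times}\label{entire}

The next result takes the place of the Strong Maximum Principle in the scheme of \cite{TT}.

\begin{theorem}\label{liou}
A bounded function $w$ is independent of $t$ in each of the following cases.
\begin{itemize}
\item[{\bf(A)}] (\ref{hyp}) holds, $g\in C(\partial\Omega)$, and $w$ is a solution of $E(f,g)$ in $\Ob\times\R$ which is uniformly Lipschitz in $t$.
\item[{\bf(B)}] (\ref{hypH}) holds, and $w$ is a Lipschitz solution of (\ref{gen}) in $\cO\times\R$ whose values on $\partial\cO$ do not depend on $t$.
\end{itemize}
\end{theorem}

In case (A) we put $\cO=\Omega$ and $H=|\xi|^m-f(x)$. In both cases $w$ is then a regular solution of (\ref{gen}), uniformly continuous on $\overline\cO\times\R$. For $\eta>0$, set
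$$G(x,t,s)=w(x,t)-w(x,s)-\eta(t-s),\qquad x\in\overline\cO,\ t\geq s.$$
In the three propositions below we assume that
\begin{equation}\label{att}
\Theta:=\sup G>0\qquad\hbox{and}\qquad Z:=\{G=\Theta\}\neq\emptyset.
\end{equation}
Together they show that (\ref{att}) is impossible. Note that $t>s$ on $Z$. We write $M=\|w\|_\infty$.

\begin{proposition}[Interior maxima are critical]\label{P1}
If $(x_0,t_0,s_0)\in Z$ and $x_0\in\cO$, then $Dw(x_0,t_0)=Dw(x_0,s_0)=0$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{P1}]
The two gradients have the same value $\xi$. Suppose that $\xi\neq0$ and put $\tau=t_0-s_0$. Let $F$ be the set of $s\leq s_0$ such that
$$(x_0,s+\tau,s)\in Z,\qquad Dw(x_0,s)=\xi,\qquad w(x_0,s)=w(x_0,s_0)+\eta(s-s_0).$$
It is closed and contains $s_0$. Let $s_1\in F$. We apply Lemma \ref{smp} to $w$ and $w(\cdot,\cdot+\tau)$. It gives a cylinder $B_r(x_0)\times[s_1-r,s_1]$ in which $w$ is classical and $(x,s+\tau,s)\in Z$. At these points the derivative of $G$ in its last variable vanishes, that is, $w_t(x,s)=\eta$. Thus $w(x,s)=w(x,s_1)+\eta(s-s_1)$ in the whole cylinder, and $[s_1-r,s_1]\subset F$. It follows that $F=(-\infty,s_0]$, which contradicts the boundedness of $w$.
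\end{proof}

The next proposition is the main step.

\begin{proposition}[Maxima cannot all be interior]\label{P2}
The set $Z$ contains a point $(x,t,s)$ with $x\in\partial\cO$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{P2}]
Assume the contrary. After a translation in time, $Z$ contains a point $(x_0,0,s_0)$. Let
$$\chi(t)=\frac\eta2\big(\sqrt{1+t^2}-1\big),\qquad\hbox{so that }|\chi'|\leq\eta/2,$$
and choose $T>0$ with $\chi(T)=2M+1$. Fix
\begin{equation}\label{A}
A>\frac{C_0(p-1)^2}{2\eta},\qquad\hbox{where }C_0=\frac{(N+p-2)^2p'}{\min(1,p-1)}.
\end{equation}
For small $\eps>0$, put $\mu=1-\eps$ and
$$\Psi(x,y,t,s)=\mu w(x,t)-w(y,s)-\eta(t-s)-\eps\chi(t),\qquad\phi(z)=\frac{|z|^{p'}}{p'(A\eps)^{p'-1}}.$$
For $\zeta\in\R^N$ with $|\zeta|<\eps^2$, define
$$\Lambda(\zeta)=\max\big\{\Psi(x,y,t,s)-\phi(x-y-\zeta):\ x,y\in\overline\cO,\ |t|\leq T,\ s\leq t\big\}.$$
On the torus, $x$ and $y$ range over $\R^N$, and by periodicity we take maximum points with $y$ in a fixed period cell. Below, $(x,y,t,s)$ is any maximum point and $z=x-y-\zeta$. Limits are taken as $\eps\to0$, uniformly in $\zeta$ and in the choice of this point.

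\smallskip\noindent
1. \emph{Location of the maximum.}
Evaluation at $(x_0+\zeta,x_0,0,s_0)$ gives
\begin{equation}\label{low}
\Lambda(\zeta)\geq\Theta-M\eps-C\eps^2.
\end{equation}
Hence $t-s$ and $\phi(z)$ stay bounded, and $x-y\to0$. By (\ref{low}) again, every cluster point of $(y,t,s)$ belongs to $Z$. So, for small $\eps$, we have $t>s$, and $x,y$ lie in a fixed compact subset of $\cO$. By Proposition \ref{P1} and the continuity of $Dw$,
$$\xi:=D\phi(z)=\mu Dw(x,t)=Dw(y,s)\to0.$$
Now $|z|=A\eps|\xi|^{p-1}$, and therefore
\begin{equation}\label{close}
|x-y|=o(\eps),\qquad H(x,\xi/\mu)=H(y,\xi)+o(\eps).
\end{equation}
In particular $w(x,t)=w(y,t)+o(\eps)$, whence $\Lambda(\zeta)\leq\Theta+M\eps-\eps\chi(t)+o(\eps)$. With (\ref{low}) this gives $\chi(t)\leq2M+o(1)$. Thus $|t|<T$ for small $\eps$, and the maximum is interior in all variables.

\smallskip\noindent
2. \emph{For small $\eps$, $z=0$ for every $\zeta$ and every maximum point.}
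Suppose that $z\neq0$, that is $\xi\neq0$, along a sequence $\eps\to0$. By Lemma \ref{smp}, $w$ is classical near $(x,t)$ and $(y,s)$. Put $X=\mu D^2w(x,t)$ and $Y=D^2w(y,s)$. Maximality in the time variables gives
$$\mu w_t(x,t)=\eta+\eps\chi'(t),\qquad w_t(y,s)=\eta.$$
Along a subsequence, $\sigma_\eps:=\eta+H(y,\xi)$ has a finite limit $\sigma$. The equation at the two points and (\ref{close}) yield
\begin{align*}
\tr(a(\xi)Y)&=\sigma_\eps,\\
\tr(a(\xi)X)&=\mu^{p-1}\Big(\frac{\eta+\eps\chi'(t)}{\mu}+H(x,\xi/\mu)\Big)\\
&=\sigma_\eps+\eps\big(\eta+\chi'(t)-(p-1)\sigma\big)+o(\eps).
\end{align*}
With $P=Y-X$ and $Q=Y+X$, we deduce
\begin{equation}\label{traces}
\tr(a(\xi)P)\leq\eps\Big((p-1)\sigma-\frac\eta2+o(1)\Big),\qquad\tr(a(\xi)Q)\to2\sigma.
\end{equation}

We have $D^2\phi(z)\leq\ell I$, where $\ell=p'|\xi|/|z|=p'|\xi|^{2-p}/(A\eps)$. Maximality in $(x,y)$, in the direction $(e+h,e-h)$, gives
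$$-Pe\cdot e+2Qe\cdot h-Ph\cdot h\leq4\ell|h|^2\qquad\hbox{for all }e,h\in\R^N.$$
The choice $h=0$ shows that $P\geq0$. The choice $h=Qe/(4\ell+\|P\|)$ shows that
$$\|Q\|^2\leq(4\ell+\|P\|)\,\|P\|.$$
Set $\pi_\eps=|\xi|^{p-2}\|P\|$. By (\ref{ell}), we have $\min(1,p-1)\pi_\eps\leq\tr(a(\xi)P)$ and
$$\big(\tr(a(\xi)Q)\big)^2\leq(N+p-2)^2\Big(\frac{4p'}{A\eps}+\pi_\eps\Big)\pi_\eps.$$
We insert (\ref{traces}), which also shows that $\pi_\eps=O(\eps)$, and let $\eps\to0$. The result is
$$A\sigma^2-C_0(p-1)\sigma+\frac{C_0\eta}{2}\leq0.$$
By (\ref{A}), this quadratic polynomial has negative discriminant, a contradiction.

\smallskip\noindent
3. \emph{Conclusion.}
We fix a small $\eps$ and use the parameter $\zeta$ in the manner of Chen, Giga \& Goto \cite{CGG}. By Step 2, a maximum point for $\zeta'$ satisfies $x-y=\zeta'$. Using it as a competitor for $\zeta$, we get $\Lambda(\zeta)\geq\Lambda(\zeta')-\phi(\zeta'-\zeta)$. Since $p'>1$ and the roles of $\zeta,\zeta'$ can be exchanged, $\Lambda$ is constant on $\{|\zeta|<\eps^2\}$.

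Let $(x,x,t,s)$ be a maximum point for $\zeta=0$. For $(x',y',t',s')$ close to it,
$$\Psi(x',y',t',s')\leq\Lambda(x'-y')=\Lambda(0)=\Psi(x,x,t,s).$$
So $\Psi$ itself has a local maximum there. Test functions of type (b) with $k=0$ give
$$\frac{\eta+\eps\chi'(t)}{\mu}+H(x,0)\leq0\leq\eta+H(x,0).$$
Hence $\chi'(t)\leq-\eta$, contrary to $|\chi'|\leq\eta/2$.
\end{proof}

\begin{proposition}[No boundary maxima]\label{P3}
The set $Z$ contains no point $(x,t,s)$ with $x\in\partial\cO$.
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{P3}]
In case (B), $G\leq0$ on $\partial\cO$. We consider case (A), and use an inward shift as in Soner \cite{So}. Let $(x_0,s_0+\tau,s_0)\in Z$ with $x_0\in\partial\Omega$, and write $\nu=\nu(x_0)$. Then $w(x_0,s_0)<w(x_0,s_0+\tau)\leq g(x_0)$, so Theorem \ref{grad} applies at $(x_0,s_0)$. Set
$$\mathcal N_\rho=\{(x,s)\in\Ob\times\R:\ |x-x_0|^2+|s-s_0|^2\leq\rho^2\}.$$
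We choose $\rho$ so small that $x+r\nu\in\Omega$ for $(x,s)\in\mathcal N_\rho$ and $0<r\leq\rho$, and that
\begin{equation}\label{near}
Dw\cdot\nu\leq-\frac\kappa2d^{\alpha-1},\qquad\|D^2w\|\leq C|Dw|^{m-p+2}
\end{equation}
at the points of $\mathcal N_{2\rho}$ with $x\in\Omega$. The second bound uses $(2-\alpha)/(1-\alpha)=m-p+2$.

Let $\psi(x,s)=(2M+1)\rho^{-2}(|x-x_0|^2+|s-s_0|^2)$, $\mu=1-\eps$ and $\delta=\eps^{2/\alpha}$. Let $(x,s)$ maximize over $\mathcal N_\rho$ the function
\begin{align*}
\Phi(x,s)&=\mu w(x+\delta\nu,s+\tau)-w(x,s)-\eta\tau-\eps\psi(x,s)\\
&=G(x,s+\tau,s)-\eps w(x,s+\tau)-\eps\psi(x,s)+O(\eps^2).
\end{align*}
Comparison with the value at $(x_0,s_0)$ gives
$$\Theta-G(x,s+\tau,s)+\eps\psi(x,s)\leq2M\eps+O(\eps^2).$$
Thus $\psi(x,s)<2M+1$ for small $\eps$, so $(x,s)$ is not on the spherical part of $\partial\mathcal N_\rho$. Also, the cluster points of $(x,s+\tau,s)$ belong to $Z$. By Proposition \ref{P1} and (\ref{near}), they lie over $\partial\Omega$. Hence $d(x)\to0$ as $\eps\to0$.

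However, $x\notin\partial\Omega$. Otherwise $d(x+r\nu)\leq r$, and (\ref{near}) gives $w(x+r\nu,s)\leq w(x,s)-\kappa r^\alpha/(2\alpha)$. For fixed $\eps$ the other terms of $\Phi$ change by $O(r)$, so $(x,s)$ would not be a maximum point.

Therefore $\xi=Dw(x,s)$ is defined, and $|\xi|\to+\infty$ by (\ref{near}). With $x'=x+\delta\nu$, we have
$$\xi':=\mu Dw(x',s+\tau)=\xi+O(\eps).$$
So $w$ is classical near both points. Put $X=\mu D^2w(x',s+\tau)$ and $Y=D^2w(x,s)$. Then $X\leq Y+C\eps I$ and $\mu w_t(x',s+\tau)=w_t(x,s)+O(\eps)$. We multiply the equation at $(x',s+\tau)$ by $\mu^{p-1}$ and subtract the equation at $(x,s)$. As $w_t$ is bounded and $f$ is Lipschitz, we obtain
\begin{align*}
\mu^{-(m-p+1)}|\xi'|^m-|\xi|^m&\leq\tr\big((a(\xi')-a(\xi))Y\big)+C\eps|\xi|^{p-2}+C\eps\\
&\leq C\eps|\xi|^{m-1},
\end{align*}
where the last line uses $\|a(\xi')-a(\xi)\|\leq C\eps|\xi|^{p-3}$ and (\ref{near}). The left-hand side is at least $\eps|\xi|^m-C\eps|\xi|^{m-1}$. So $|\xi|$ is bounded, a contradiction.
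\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{liou}]
The time translates of $w$ are uniformly bounded and equicontinuous. Their locally uniform limits satisfy the same assumption, (A) or (B).

Suppose that $\Theta=\sup G>0$ for some $\eta>0$, and take a maximizing sequence $(x_n,t_n,s_n)$. Then $t_n-s_n$ is bounded. Along a subsequence, $x_n$, $t_n-s_n$ and $w(\cdot,\cdot+s_n)$ all converge. For the limit function, the supremum is still $\Theta$ and it is attained. So (\ref{att}) holds for this function, and Propositions \ref{P2} and \ref{P3} contradict each other.

Hence $G\leq0$ for every $\eta>0$, which means that $w$ is nonincreasing in $t$. As $s\to-\infty$, $w(\cdot,s)$ therefore converges uniformly to a function $v$, which is a stationary solution of the same problem. By Corollary \ref{contr} or Lemma \ref{comp},
$$\|w(\cdot,t)-v\|_\infty\leq\|w(\cdot,s)-v\|_\infty\qquad\hbox{for }s\leq t.$$
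Letting $s\to-\infty$, we get $w(\cdot,t)=v$.
\end{proof}

\section{Convergence as $t\to+\infty$}\label{conv}

We can now state the two main results.

\begin{theorem}[The generalized Dirichlet problem]\label{main}
Assume (\ref{hyp}). Let $u_0\in C(\Ob)$ and $g=u_0|_{\partial\Omega}$. Let $u$ be the solution of (\ref{eq})-(\ref{data}) and $c$ the ergodic constant of (\ref{erg}). Then there is $v\in C^{0,\alpha}(\Ob)$ such that
$$u(\cdot,t)+c^+t\to v\quad\hbox{uniformly on }\Ob\hbox{ as }t\to+\infty.$$
Moreover,
\begin{itemize}
\item[(i)] if $c\leq0$, then $v$ solves the generalized Dirichlet problem (\ref{stat});
\item[(ii)] if $c>0$, then $v$ solves the ergodic problem (\ref{erg}).
\end{itemize}
\end{theorem}

\begin{theorem}[General Hamiltonians]\label{main2}
Assume (\ref{hypH}). Let $u$ be a solution of (\ref{gen}) which is Lipschitz on $\overline\cO\times[0,+\infty)$ and whose values on $\partial\cO$ do not depend on $t$. Then there are $c\in\R$ and a Lipschitz solution $v$ of $-\Delta_pv+H(x,Dv)=c$ in $\cO$ such that
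$$u(\cdot,t)+ct\to v\quad\hbox{uniformly on }\overline\cO\hbox{ as }t\to+\infty.$$
If $\cO$ is not the torus, then $c=0$.
\end{theorem}

As in \cite{TT}, we first prove Theorem \ref{main} for smooth initial data and then approximate.

\subsection{Proof of Theorem \ref{main} for $u_0\in C^2(\Ob)$}\text{}

\noindent
1. \emph{Compactness.}
For $K$ large, $u_0-Kt$ is a subsolution and $u_0+Kt$ is a supersolution of $E(f,g)$. By Corollary \ref{contr},
$$\|u(\cdot,t+h)-u(\cdot,t)\|_\infty\leq\|u(\cdot,h)-u_0\|_\infty\leq Kh.$$
By Remark \ref{slice}, $[u(\cdot,t)]_\alpha$ is bounded independently of $t$.

Next, let $u_\infty$ be given by Theorem \ref{known} (iii), and let $K'$ be large. The function $u_\infty-c^+t-K'$ is a subsolution of $E(f,g)$. A supersolution is given by $u_\infty-ct+K'$ if $c\geq0$, and by $K'+\|f\|_\infty^{1/m}x_1$ if $c<0$. These functions enclose $u_0$ at $t=0$. Hence $U=u+c^+t$ is bounded and uniformly continuous on $\Ob\times[0,+\infty)$.

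\smallskip\noindent
2. \emph{An autonomous problem for $U$.}
The function $U$ solves $E(f+c^+,g+c^+t)$. If $c\leq0$, we set $\tilde g=g$. If $c>0$, we set $\tilde g\equiv1+\sup U$. In the latter case, $U<g+ct$ on the boundary for large $t$, so the supersolution inequality then holds on all of $\partial\Omega$. In both cases $U$ solves $E(f+c^+,\tilde g)$ for large $t$, and $\tilde g$ does not depend on time.

\smallskip\noindent
3. \emph{Convergence.}
Choose $t_n\to+\infty$ such that $U(\cdot,\cdot+t_n)$ converges locally uniformly in $\Ob\times\R$. The limit is a bounded solution of $E(f+c^+,\tilde g)$, uniformly Lipschitz in $t$. By Theorem \ref{liou} (A), it is a function $v(x)$. For large $n$, Corollary \ref{contr} gives
$$\sup_{t\geq t_n}\|U(\cdot,t)-v\|_\infty\leq\|U(\cdot,t_n)-v\|_\infty,$$
and the right-hand side tends to $0$. If $c\leq0$, then $v$ solves (\ref{stat}). If $c>0$, then $v<\tilde g$ on $\partial\Omega$, so $v$ solves (\ref{erg}).

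\subsection{Proof of Theorem \ref{main} for continuous $u_0$}\text{}

Take $u_0^k\in C^2(\Ob)$ converging uniformly to $u_0$. Let $u^k$ be the solution with data $u_0^k$ and $g^k=u_0^k|_{\partial\Omega}$. The constant $c$ does not depend on these data, so $u^k+c^+t$ converges uniformly to some $v^k$. By Corollary \ref{contr},
$$\|u^k-u\|_\infty\leq\|u_0^k-u_0\|_\infty,\qquad\|v^k-v^j\|_\infty\leq\|u_0^k-u_0^j\|_\infty.$$
Thus $v^k$ converges uniformly to some $v$, and for every $k$
$$\limsup_{t\to+\infty}\|u(\cdot,t)+c^+t-v\|_\infty\leq\|u_0^k-u_0\|_\infty+\|v^k-v\|_\infty.$$
We let $k\to+\infty$. By stability, $v$ solves (\ref{stat}) if $c\leq0$ and (\ref{erg}) if $c>0$. It belongs to $C^{0,\alpha}(\Ob)$ by Theorem \ref{known} (ii).\qed

\subsection{General Hamiltonians}\text{}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
If $\cO$ is a bounded open set, then $u$ is bounded, because it is Lipschitz and has fixed boundary values. We take $c=0$.

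If $\cO=\T^N$, let $M_+(t)$ and $M_-(t)$ be the maximum and the minimum of $u(\cdot,t)-u(\cdot,0)$. By Lemma \ref{comp}, $M_+$ is subadditive and $M_-$ is superadditive. Their difference is bounded, since $u$ is Lipschitz. By Fekete's lemma, $M_\pm(t)/t$ have a common limit $-c$, and $M_-(t)\leq-ct\leq M_+(t)$ for all $t$.

In both cases $U=u+ct$ is a bounded Lipschitz solution of (\ref{gen}) with Hamiltonian $H-c$. Along some sequence $t_n\to+\infty$, $U(\cdot,\cdot+t_n)$ converges locally uniformly in $\overline\cO\times\R$. By Theorem \ref{liou} (B), the limit is a stationary solution $v$. By Lemma \ref{comp}, $\|U(\cdot,t)-v\|_\infty$ is nonincreasing. It tends to $0$ along $t_n$, hence as $t\to+\infty$.
\end{proof}

We close with a class of possibly nonconvex Hamiltonians for which no Lipschitz bound has to be assumed.

\begin{corollary}\label{cor}
Let $m>p>2$ and $f\in W^{1,\infty}(\T^N)$. Let $H_0$ be locally Lipschitz, with $H_0(\xi)\geq|\xi|^m-K$ and $|DH_0(\xi)|\leq K(1+|\xi|^{m-1})$. Then there is $c\in\R$ such that, for every $u_0\in C(\T^N)$, the periodic viscosity solution of
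$$u_t-\Delta_pu+H_0(Du)=f(x),\qquad u(\cdot,0)=u_0,$$
has the property that $u(\cdot,t)+ct$ converges uniformly as $t\to+\infty$.
\end{corollary}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The variable $x$ appears only in $f$, so existence and comparison are standard \cite{CIL}. If $u_0\in C^2(\T^N)$, then $u$ is Lipschitz in $t$ by comparison, as above. Theorem \ref{known} (ii), applied in a large ball, and Lemma \ref{lip} show that it is also uniformly Lipschitz in $x$. Theorem \ref{main2} therefore applies. Any two solutions stay within the initial uniform distance of each other. So $c$ does not depend on $u_0$, and the result extends to continuous $u_0$ by approximation.
\end{proof}

\end{document}
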